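# Sea-quark probabilities compatible with the pion charge form factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pion charge form factor is shown to set no upper limit on the sea-quark probability in the relativistic constituent quark model. With instant form kinematics, approximate fits have been found earlier for $(q\bar q)^2$ admixtures of up to 50%. With the same current and quark mass, every form factor that has a nonnegative charge density, including the monopole, is here reproduced exactly, at all spacelike momentum transfers, for any nonzero admixture up to and including 100%. With front form kinematics a sharp criterion is obtained for any number of sea pairs. Let $\Delta$ be the integrated excess of the valence contribution over the total charge density, and $\nu$ the mean number of sea pairs. A pion state with the required form factor exists if $\Delta<\nu/4$, and none exists if $\Delta>\nu/4$.

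## I. Introduction

The pion is expected to contain configurations with several $q\bar q$ pairs, and yet its charge form factor is well described by a single pair [1]. The question is how much the form factor reveals about the probabilities of the other configurations.

Li and Riska [2] added a $(q\bar q)^2$ component with two adjustable parameters to an instant form quark model, and described the data with admixtures of up to 50%. They also argued that this component must dominate at large momentum transfer. Later work includes a light-front fit with sea quarks and gluons to the form factor and the parton distributions [3], and a Bethe–Salpeter calculation with a valence probability near 70% [4]. Each of these studies uses a particular family of wave functions or a particular interaction, and so leaves the full allowed range open.

Wave function probabilities are known to change under unitary transformations that preserve all observables [1,5]. Such transformations also change the current. They do not decide what is possible when the current is kept as the one-body operator of point-like quarks.

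Here the current is kept fixed, and wave functions with all the quantum numbers of the pion are constructed for a prescribed form factor and prescribed probabilities. The limit of 50% is raised to 100%, and the approximate fit is replaced by an identity in $Q^2$. In front form kinematics the sufficient condition found is also necessary, apart from a case of equality. The dominance of the sea at large $Q^2$ turns out not to follow from the kinematics.

The problem is a relativistic counterpart of finding a many-electron state with a given density, and the use of oscillating factors is adapted from that subject [6]. The front form charge density is that of Refs. [7]. The passage from approximate to exact solutions is the standard iteration from the proof of the open mapping theorem [8].

Section II introduces the configurations, and Section III derives their form factors. The allowed probabilities are determined in Section IV. Section V discusses the scope of the result.

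## II. $(q\bar q)^N$ configurations with the quantum numbers of the pion

The pion state is written as

$$|\pi^+\rangle=\sum_{N\ge1}\sqrt{P_N}\,\Psi_N,\qquad P=1-P_1,\qquad \nu=\sum_N(N-1)P_N<\infty .\tag{1}$$

Here $P$ is the sea probability. The component $\Psi_N$ contains $N$ light quarks and $N$ light antiquarks, all of a fixed mass $m>0$. It is a normalized function of the $n=2N$ rest frame momenta $k=(\vec k_1,\dots,\vec k_n)$, with $\sum\vec k_i=0$. It must be a color singlet, antisymmetric in the quarks and in the antiquarks, with spin-parity $0^-$, $I=I_3=1$ and $G=-1$. The free mass is $M=\sum\omega_i$, where $\omega_i=(\vec k_i^2+m^2)^{1/2}$.

### A. Flavor configurations

The charge of constituent $i$ is $t_i\pm1/6$, where $t_i$ is the third component of its isospin. The isoscalar term is odd under $G$ and drops out of the form factor.

Let a subset $\mathcal A$ of the constituents have isospin $j$, and the others isospin $j'$. By the projection theorem, the operator $\sum_{i\in\mathcal A}t_i$, projected on the space $I=I_3=1$, has the eigenvalues

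$$\frac{2+j(j+1)-j'(j'+1)}4=\frac12+\frac{(j-j')(j+j'+1)}4 .$$

Since $|j-j'|\le1$ and $j+j'\le N$, every normalized vector in that space satisfies

$$\Big\langle\sum_{i\in\mathcal A}t_i\Big\rangle\ge-\frac{N-1}4 .\tag{2}$$

For $N\ge2$, let $\chi_F$ be the $I=I_3=1$ vector in which the first $N+1$ constituents have isospin $(N+1)/2$ and the other $N-1$ have isospin $(N-1)/2$. It saturates (2). The effective charges $\tau_i=\langle\chi_F|t_i|\chi_F\rangle$ are equal within each group, and

$$\sum_{i\le N+1}\tau_i=\frac{N+3}4,\qquad \sum_{i>N+1}\tau_i=-\frac{N-1}4 .\tag{3}$$

### B. Orbital configurations

The orbital states are designed to place each constituent at a chosen distance $r_i$ from the center. For $n\ge4$, take future-pointing null four-vectors $\ell_1,\dots,\ell_n$, any four of which are linearly independent. With indices counted modulo $n$, define the Lorentz invariant function

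$$\theta(p)=\sum_{i=1}^n(-1)^i\ln(p_i\cdot p_{i+1}).$$

Its gradient with respect to $p_i$ at $p=\ell$ is

$$z_i=(-1)^i\left[\frac{\ell_{i+1}}{\ell_i\cdot\ell_{i+1}}-\frac{\ell_{i-1}}{\ell_{i-1}\cdot\ell_i}\right],$$

so that

$$z_i\cdot\ell_i=0,\qquad -z_i^2=\frac{2\,\ell_{i-1}\cdot\ell_{i+1}}{(\ell_{i-1}\cdot\ell_i)(\ell_i\cdot\ell_{i+1})}\equiv r_i^2 .\tag{4}$$

Multiplying $\ell_i$ by a positive constant divides $r_i$ by that constant and leaves the other radii unchanged. The $r_i$ can therefore be given any positive values. As $\ell_i\cdot\ell_j\propto1/(r_ir_j)$, the products with $i<j$ are all distinct, except for a set of radii of measure zero, which will be avoided. A Lorentz transformation then brings the total three-momentum to zero.

Regard $\ell$ as a point in the space of rest frame momenta. Let $Y$ be the orthogonal complement, in that space, of the three directions generated by rotating $\ell$. Let $\xi$ be the gradient of $\theta$ at $\ell$ in the same space, with $m=0$. Rotational invariance gives $\xi\in Y$.

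Let $h$ be a real, smooth, normalized function of compact support on $Y$. For large $\lambda$, the rotations $R$ and the bounded vectors $y\in Y$ are coordinates near the orbit of $\lambda\ell$. Define

$$\Phi_\lambda(k)=\mathcal N_\lambda\,h(y)\quad\text{for}\quad k=R(\lambda\ell+y),\tag{5}$$

and $\Phi_\lambda=0$ elsewhere. This function is rotationally invariant. The volume element is proportional to $\lambda^3[1+O(1/\lambda)]\,dR\,dy$, with $dR$ the normalized Haar measure, so $\mathcal N_\lambda$ is of order $\lambda^{-3/2}$.

Multiply $\Phi_\lambda$ by $\chi_F$, by a spin singlet and by a color singlet. Quark permutations, antiquark permutations, space inversion and $G$ conjugation generate $4(N!)^2$ images of this product. For large $\lambda$ their supports are disjoint: a relabeling changes the table of products $\ell_i\cdot\ell_j$, and an inversion reverses the sign of a nonzero triple product. The normalized sum of the images, with the signs required by antisymmetry, odd parity and $G=-1$, is thus an admissible $\Psi_N$. It will be called a *packet*.

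For $N=2$, with quarks 1, 2 and antiquarks 3, 4, the color and spin singlets are chosen as

$$\{(13)_{\mathbf 8}(24)_{\mathbf 8}\}_{\mathbf 1},\qquad (14)_{S=0}\,(23)_{S=0}.\tag{6}$$

Every $q\bar q$ pair is then either a color octet or a spin singlet, in each image. For $N>2$ the choice is immaterial.

## III. The charge form factor

Write $F(Q^2)=\kappa f(\vec q\,)$, with $Q=|\vec q\,|$. In the impulse approximation $f=\sum P_Nf_N$, where

$$f_N(\vec q\,)=\sum_{i=1}^n\int dk\;\Psi_N^\dagger(T_ik)\,t_i\,W_i\,\Psi_N(k).\tag{7}$$

The map $T_i$ gives the final rest frame momenta when constituent $i$ is struck. Terms that change $N$ vanish for the states constructed here, as shown in Section IV.

In instant form kinematics $\vec q$ has $d=3$ components. The map $T_i$ boosts the free system to total momentum $-\vec q/2$, adds $\vec q$ to $\vec p_i$, and boosts back to rest. As in Ref. [2], Wigner rotations are omitted, and $W_i=(\mathcal J'/\mathcal J)^{1/2}S$ with

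$$\mathcal J=\frac EM\prod_j\frac{\omega_j}{E_j},\qquad S=\frac{(E_i+m)(E_i'+m)+\vec p_i\cdot\vec p_i{}'}{2\sqrt{E_iE_i'(E_i+m)(E_i'+m)}} .\tag{8}$$

The $E_j$ are Breit frame energies, $E=\sum E_j=(M^2+Q^2/4)^{1/2}$, and primes denote the final state. One has $0<S\le1$. The current of Ref. [2] has $\kappa=(1+Q^2/4M_\pi^2)^{1/2}$. Everything below also holds for $\kappa=1$.

In front form kinematics [9], $q^+=0$, $\kappa=1$, and $\vec q$ has $d=2$ transverse components. The map $T_i$ preserves the fractions $x_j=(\omega_j+k_{jz})/M$ and shifts $\vec k_{j\perp}$ by $(\delta_{ij}-x_j)\vec q$. The factor $W_i$ consists of the Jacobians and the Melosh rotations.

Three properties of both forms will be used.

1. The invariants $p_j\cdot p_l$ of spectator pairs are unchanged by $T_i$.
2. $T_i$ and $W_i$ are homogeneous in $(k,\vec q,m)$, of degrees 1 and 0, and reduce to the identity at $\vec q=0$. For $M,M'>0$ they are smooth down to $m=0$, provided that no initial or final $\vec k_j$ vanishes (instant form), or that no $x_j$ vanishes (front form).
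3. The matrix element (7) between any two states is bounded by $N$ times the product of their norms.

The charge density is defined by $f(\vec q\,)=\int d^dr\,e^{i\vec q\cdot\vec r}\rho(r)$. The notation is $\|\rho\|=\int|\rho|\,d^dr$, and $\rho_\pm\ge0$ are the positive and negative parts of $\rho$. For $d\le3$, the Schwarz inequality with weight $1+r^2$ gives

$$\|\rho\|\le C\sum_{|\alpha|\le2}\|\partial^\alpha f\|_{L^2}.\tag{9}$$

In front form the shifts are generated by commuting transverse position operators $\vec b_i$, and [7]

$$\rho_N(\vec r\,)=\sum_i\langle\Psi_N|\,t_i\,\delta^2(\vec r-\vec b_i)\,|\Psi_N\rangle .\tag{10}$$

This density is integrable and depends continuously on the state:

$$\|\rho_\Psi-\rho_{\Psi'}\|\le N\big(\|\Psi\|_{L^2}+\|\Psi'\|_{L^2}\big)\|\Psi-\Psi'\|_{L^2}.\tag{11}$$

Integrate (10) over the region where it is negative. At fixed positions, apply (2) to the set of constituents that lie in that region. The result is

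$$\int(\rho_N)_-\,d^2r\le\frac{N-1}4\qquad\text{(front form)}.\tag{12}$$

### A. The valence contribution

The $q\bar q$ component is a spin singlet with a radial wave function $\phi$. Its density will be denoted $\rho_\phi$.

**Lemma 1.** *In instant form kinematics, every radial $\rho\ge0$ of unit integral is a limit, in the norm $\|\cdot\|$, of densities $\rho_\phi$ with $\phi$ smooth and of compact support.*

*Proof.* Put $\phi=u(M)/\sqrt{\pi kM}$ with $k=(M^2/4-m^2)^{1/2}$, so that $\int u^2dM=1$. With $\vec q$ along the $z$ axis, the spectator momentum satisfies

$$2EE_2+Qp_{2z}=M^2,\qquad 2E'E_2-Qp_{2z}=M'^2 .$$

Hence $E_2=(M^2+M'^2)/[2(E+E')]$ and $d^3p_2/E_2=4\pi E_1E_1'\,dE\,dE'/[Q(E+E')]$. Equation (7) becomes

$$Qf_1=\int dM\,dM'\,u(M)u(M')\,\Gamma,\qquad \Gamma=\frac{MM'}{\sqrt{kk'}}\sqrt{\frac{E_1E_1'}{EE'}}\,\frac S{E+E'} .\tag{13}$$

The range of integration, $p_{2\perp}^2\ge0$, is

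$$1-\frac{(E-E')^2}{Q^2}\ge\frac{m^2(E+E')^2}{M^2M'^2}.\tag{14}$$

Take $u(M)=u_0(M-\Lambda)$, with $u_0$ real, smooth and supported in $[-K,K]$, and let $\Lambda\to\infty$. On the support, $E_1\ge E/3$ and $E_1'\ge E'/3$. Since also $\vec p_1\cdot\vec p_1{}'=(E_1^2+E_1'^2-Q^2)/2-m^2$, the kernel $\Gamma$ is $MM'/\sqrt{kk'}$ times a smooth homogeneous function of $(M,M',Q,m)$ of degree $-1$. Thus $\partial_Q^j\Gamma=O\big((\Lambda+Q)^{-j}\big)$.

For $Q\le4K$ one has $\Gamma=\frac12+O(1/\Lambda)$, and (14) confines $M'-M$ between the limits $\pm Q+O(1/\Lambda)$. Both estimates may be differentiated in $Q$.

For $Q\ge4K$ the left side of (14) is at least $3/4$. The restriction then matters only when $Q$ is of order $\Lambda^2/m$ or larger, where it reads $MM'\ge mQ+O(1)$. Its boundary crosses the support within a $Q$ interval of length $O(\Lambda)$, beyond which $f_1=0$. In that interval the first two $Q$ derivatives of the lower limit of $M'$ are $O(1/\Lambda)$. The integral of $|(Qf_1)'|^2+|(Qf_1)''|^2$ over $Q\ge4K$ is therefore $O(1/\Lambda)$.

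It follows that

$$(Qf_1)'\to\int dx\,u_0(x+Q)u_0(x)=\int_0^\infty dr\,2|\hat u_0(r)|^2\cos Qr$$

in $L^2(0,\infty)$, together with the first derivative. Here the hat denotes the unitary Fourier transform. Now $(Qf_1)'$ is the cosine transform of $4\pi r^2\rho_\phi$. By the Schwarz inequality with weight $1+r$, this distribution tends to $2|\hat u_0|^2$ in $L^1(0,\infty)$. Finally, $\hat u_0$ may be chosen arbitrarily close in $L^2$ to the real even function $[2\pi r^2\rho(|r|)]^{1/2}$. ∎

### B. The contribution of a sea-quark packet

**Lemma 2.** *In both forms, the density of a packet converges in the norm $\|\cdot\|$, as $\lambda\to\infty$, to $\sum_i\tau_iw_i$, where the $w_i$ are radial probability densities that depend on $h$. There is a sequence of functions $h$ along which*

$$\int v\,w_i\,d^dr\to v(r_i)\tag{15}$$

*for every bounded radial function $v$ that has a Lebesgue point at $r_i$.*

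*Proof.* (a) *Allowed transitions.* Suppose that $k$ and $T_ik$ both lie in the support of the packet. In each image the pair invariants equal $\lambda^2\ell_j\cdot\ell_l+O(\lambda)$, up to its relabeling. These values are distinct and there are at least three spectators. By property 1, the initial and final images therefore have the same labeling.

In the initial rest frame the four-momentum transfer $\delta=p_i'-p_i$ then satisfies $\delta\cdot p_j=O(\lambda)$ for every spectator $j$. For $n\ge6$ the spectator momenta span Minkowski space, so $\delta=O(1)$.

For $n=4$, only the part of $\delta$ in the span of the three spectator momenta is so bounded. Let $e$ be a unit spacelike vector orthogonal to that span, and let $ce$ and $c'e$ be the corresponding components of $p_i$ and $p_i'$. By linear independence $c=c_0\lambda+O(1)$ with $c_0\ne0$. The mass shell condition gives $c'^2=c^2+O(\lambda)$. Hence

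$$\delta=O(1)\qquad\text{or}\qquad\delta=-2ce+O(1).\tag{16}$$

These will be called soft and mirror transitions. In front form $Q^2=-\delta^2$. In instant form $Q^2=-\delta^2+(E'-E)^2$, where $|E'-E|\le|M'-M|=O(1)$. A soft transition thus has bounded $Q$ and stays within one image.

(b) *Mirror transitions in instant form.* These require $Q=2|c_0|\lambda+O(1)$, which defines a shell of volume $O(\lambda^2)$ in $\vec q$. In the initial rest frame the spatial part of $\delta$ lies along $\vec q$. For given $\vec q$, the spatial part of $e$ must then point within an angle $O(1/\lambda)$ of $\pm\vec q$. This selects a fraction $O(\lambda^{-2})$ of the rotations $R$.

By property 2 the integrand of (7) and its $\vec q$ derivatives are $O(\mathcal N_\lambda^2)$. The mirror term and its derivatives are therefore $O(\lambda^{-2})$ on the shell. By (9), its density has norm $O(1/\lambda)$.

(c) *Exceptional orientations in front form.* The rotations for which some $R\ell_j$, or the limiting value of one of the vectors $e$, has zero plus component form a closed set of measure zero. Multiply each image by a smooth cutoff in $R$ that vanishes near this set. All $x_j$ are then bounded away from zero, and $\delta^+=0$ excludes mirror transitions. By (11), the resulting change in the density is arbitrarily small, uniformly for large $\lambda$. The cutoff can thus be inserted in the next step and removed after the limit.

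(d) *Soft transitions.* Apply property 2 with the arguments $(k,\vec q,m)/\lambda$. For bounded $\vec q$, Taylor expansion gives

$$y'=y+L_i(R)\vec q+O(1/\lambda),\qquad W_i=1+O(1/\lambda),$$

with the same error estimates for $\vec q$ derivatives. The linear map $L_i(R):\mathbb R^d\to Y$ is evaluated at $k=R\ell$ and $m=0$. The soft part of (7) has its support in a fixed ball, and converges with its derivatives to

$$\sum_i\tau_i\int dR\,dy\;h\big(y+L_i(R)\vec q\,\big)h(y)=\sum_i\tau_i\int dR\,d\eta\,|\hat h(\eta)|^2e^{i\vec q\cdot L_i(R)^T\eta}.\tag{17}$$

The average over $R$ makes each term radial. All images give the same limit, because they differ only by a relabeling and a reflection. By (9) the densities converge in norm. Equation (17) identifies $w_i$ as the distribution of $L_i(R)^T\eta$ under the measure $|\hat h|^2d\eta\,dR$.

(e) *The radii.* Let $\delta$ now be the first order change of the struck momentum at $k=R\ell$ and $m=0$, so that $\delta\cdot R\ell_i=0$. If $L_i(R)\vec q=0$, all pair invariants are stationary. Then $\delta$ is orthogonal to every $R\ell_j$, and $\vec q=0$. Thus $L_i(R)^T$ is onto, and $w_i$ is a density.

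Since $\theta$ is Lorentz invariant, its first order change is

$$\xi\cdot L_i(R)\vec q=Rz_i\cdot\delta .$$

By (4), adding a multiple of $R\ell_i$ to $Rz_i$ changes neither this product nor the square of the vector. In instant form, choose the multiple so that the time component vanishes. In front form, where $\delta^+=0$, choose it so that the plus component vanishes. In both cases the product reduces to $-\vec z\cdot\vec q$, where $\vec z\in\mathbb R^d$ and $\vec z^{\,2}=-z_i^2$. Consequently

$$|L_i(R)^T\xi|=r_i\quad\text{for almost every }R.\tag{18}$$

Now take $h(y)\propto h_0(y/K)\cos(\xi\cdot y)$, with $h_0$ fixed and $K\to\infty$. Up to a cross term that vanishes in $L^1$, $|\hat h|^2$ consists of two peaks of width $1/K$ at $\pm\xi$. At fixed $R$, the map $L_i(R)^T$ takes each peak into a Schwartz function of width $1/K$, centered at distance $r_i$ from the origin. Averages of a bounded function with such kernels converge at its Lebesgue points [10]. Dominated convergence in $R$ gives (15). ∎

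### C. Superpositions of packets

Suppose that every pair invariant in one state exceeds every pair invariant in another. The states are then orthogonal. By property 1, the current has no matrix element between them at any $\vec q$. Such states will be called *separated*. In a superposition of separated states, the densities add with their probabilities as weights.

For $N\ge2$, let $\mathcal D_N$ be the set of radial integrable functions $g$ with $\int g=1$ and $\int g_-\le(N-1)/4$.

**Lemma 3.** *In both forms, for any $g\in\mathcal D_N$ and $\epsilon>0$ there is a finite superposition of packets whose density is within $\epsilon$ of $g$. Its pair invariants can be made to exceed any given bound.*

*Proof.* Packets with sufficiently different, and arbitrarily large, values of $\lambda$ are separated. It is therefore enough to show that $g$ lies in the closed convex hull of the limits $\sum\tau_iw_i$.

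If it did not, the Hahn–Banach theorem [8] would give a bounded radial $v$ for which $\int vg$ exceeds the supremum of $\sum\tau_i\int vw_i$. Let $v_{\max}$ and $v_{\min}$ be the essential supremum and infimum of $v$. The definition of $\mathcal D_N$ implies

$$\int vg\le\frac{N+3}4\,v_{\max}-\frac{N-1}4\,v_{\min}.\tag{19}$$

Choose the first $N+1$ radii at Lebesgue points where $v$ is close to $v_{\max}$, and the others at Lebesgue points where it is close to $v_{\min}$. These choices form a set of positive measure, so the exceptional radii of Section II B can be avoided. By (3) and (15), $\sum\tau_i\int vw_i$ comes arbitrarily close to the right side of (19). This is a contradiction. ∎

## IV. Results

**Theorem.** *Let $F/\kappa$ have an integrable radial density $\rho$ of unit integral. Fix probabilities $P_N$ with $0<\nu<\infty$, and a valence wave function $\phi$ with integrable density. Put*

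$$\Delta=\int(P_1\rho_\phi-\rho)_+\,d^dr .\tag{20}$$

*(i) If $\Delta<\nu/4$, then in either form there are sea components $\Psi_N$ for which the state (1) has the form factor $F$ at every $Q^2\ge0$.*

*(ii) If $\Delta>\nu/4$, no such components exist in front form.*

*Proof.* For (ii), note that $\rho-P_1\rho_\phi=\sum_{N\ge2}P_N\rho_N$. Equation (12) then gives $\Delta\le\nu/4$.

For (i), first consider a single sector and a density $g$ of unit integral with $\int g_-=(N-1)/4-\gamma$, where $\gamma>0$. Set $g^{(1)}=g$. Use Lemma 3 to choose states $\psi^{(a)}$ successively, each separated from all earlier ones, with densities $\rho^{(a)}$ such that

$$\|\rho^{(a)}-g^{(a)}\|<2^{-a}\gamma,\qquad g^{(a+1)}=2g^{(a)}-\rho^{(a)} .$$

Every $g^{(a)}$ has unit integral and lies within $\gamma$ of $g$. It thus belongs to $\mathcal D_N$, and the process continues. After $A$ steps,

$$g=\sum_{a=1}^A2^{-a}\rho^{(a)}+2^{-A}g^{(A+1)} .$$

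The last term tends to zero. By property 3, the normalized state $\sum_a2^{-a/2}\psi^{(a)}$ has exactly the density $g$.

Next write $\rho-P_1\rho_\phi=(P+\Delta)\sigma-\Delta\sigma'$, where $\sigma$ and $\sigma'$ are radial probability densities. Assign to sector $N\ge2$ the density

$$g_N=(1+\Delta_N)\sigma-\Delta_N\sigma',\qquad \Delta_N=\frac{(N-1)\Delta}\nu<\frac{N-1}4 .$$

Each $g_N$ is realized by the preceding construction, and $\sum_{N\ge2}P_Ng_N=\rho-P_1\rho_\phi$.

It remains to check the terms that change $N$. They are absent from the front form current at $q^+=0$. In instant form, choose the states $\psi^{(a)}$ of all sectors in a single sequence, so that all are mutually separated. Pair creation preserves the spectator invariants, and so cannot connect two of them. For the transition to the valence sector, the charge operator annihilates a pair only if it is a color singlet. The pair must also be a spin triplet, since the spinor product $v^\dagger u$ is linear in the Pauli matrices. By (6), no pair meets both conditions. ∎

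### A. Instant form kinematics

Let $\rho\ge0$. Lemma 1 supplies a $\phi$ with $\|\rho_\phi-\rho\|<\nu/4$, and then $\Delta\le P_1\|\rho_\phi-\rho\|<\nu/4$. Hence:

*Every form factor with a nonnegative density is reproduced exactly, for any probabilities $P_N$ with $0<\nu<\infty$. In particular, with only $q\bar q$ and $(q\bar q)^2$ components, every admixture $0<P\le1$ is allowed.*

This applies to the monopole $F=(1+Q^2/\mu^2)^{-1}$, the usual representation of the spacelike data [11,12]. Indeed, both $F$ and $1/\kappa$ are positive superpositions of Gaussians in $Q$, and so is their product. The density is therefore positive. The conclusion holds for every quark mass, including the value 120 MeV of Ref. [2].

At $P=1$ no valence wave function is needed, and positivity can be relaxed. A pure $(q\bar q)^2$ state reproduces any form factor with $\int\rho_-<1/4$.

### B. Front form kinematics

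Here $\rho_\phi\ge0$ by (12), so $\Delta$ cannot increase when $P_1$ is lowered. Every existing state has $\Delta\le\nu/4$. Part (i) then gives:

*The form factor of any pion state is reproduced exactly, with the same $\phi$, for any probabilities $P_N'$ with $P_1'\le P_1$ and $\nu'>\nu$.*

Thus no measurement of the spacelike charge form factor can bound the sea probability from above. For example, each pure valence fit of Ref. [1] is reproduced identically with any $(q\bar q)^2$ admixture. If $\rho\ge0$, then $\Delta\le1-P$ and $\nu\ge P$, so for $P>4/5$ the valence wave function may even be chosen arbitrarily.

A lower bound does exist. Since $\Delta\ge\int\rho_-$,

$$\nu\ge4\int\rho_-\,d^2r .\tag{21}$$

Part (i) with $P_1=0$ shows that the constant 4 is optimal. The empirical transverse density agrees with the positive $\rho$-meson pole form between 0.1 and 1 fm [13], and so gives no indication of a nonzero bound.

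### C. Finite sets of data

The states in the theorem are in general infinite sums of packets, and their kinetic energy need not be finite. For a finite set of measurements, finite sums suffice.

Let $Q_1,\dots,Q_s$ be distinct and positive, and let $g$ be the required $(q\bar q)^2$ density, with $\int g_-<1/4$. The constant function and the radial Fourier kernels at these $Q_a$ are linearly independent. Small changes of $g$ with zero integral therefore move the vector of its $s$ form factor values in every direction.

One can thus choose $s+1$ elements of $\mathcal D_2$ whose vectors span a simplex with the required vector in its interior. This remains true when they are replaced by sufficiently accurate, mutually separated approximations from Lemma 3. A superposition of these states takes the required values exactly.

The statements of Sections IV A and IV B on $(q\bar q)^2$ admixtures therefore hold at any finite set of momentum transfers with a sea wave function that is smooth and of compact support. All its momentum moments are finite. For comparison, the sea probability density of Ref. [2] falls as $k^{-4A-2}$ in nine dimensions, with fitted exponents $A\le2.25$. Its mean square momentum diverges in all four fits.

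### D. Large momentum transfer

In instant form, the form factor of a finite superposition of separated packets vanishes above some finite $Q$, by (16). The power-law valence wave function of Ref. [2] gives $0<f_1\le1$ at every $Q$, since its integrand is positive.

Take monopole values $f(Q_a)$ at finitely many points, and construct the simplex of Section IV C for $P=1$. For every sufficiently small $P_1>0$, the values $[f(Q_a)-P_1f_1(Q_a)]/P$ still lie inside it. The resulting state reproduces all the prescribed values, while at large $Q$ its entire form factor comes from the small valence component. The sea dominance found in Ref. [2] is therefore a property of the wave functions chosen there, and not of instant form kinematics.

## V. Conclusions

The charge form factor alone does not limit the sea-quark content of the pion from above, even when the one-body current and the quark mass are fixed and all quantum numbers are imposed. In the instant form model of Ref. [2], the monopole is reproduced exactly with any nonzero sea probability up to 100%. In front form, compatibility with a given valence component depends on the sea probabilities only through the mean number of pairs, and the threshold is $\nu=4\Delta$.

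The case $\nu=4\Delta$ is not decided here, and necessity is not claimed in instant form. The result is one of existence. The packets involve large relative momenta, for which no numerical bound has been derived, and they are not restricted to the lowest hyperfine configurations used in Ref. [2]. No interaction has been specified and no other observable has been imposed. The decay constant, for example, requires a nonzero valence amplitude if the axial current is a one-body operator. Any upper limit on the sea probability must rest on additional information of this kind.

## References

[1] F. Coester and W. N. Polyzou, Phys. Rev. C **71**, 028202 (2005).

[2] Q. B. Li and D. O. Riska, arXiv:0709.0369.

[3] B. Pasquini, S. Rodini and S. Venturini, Phys. Rev. D **107**, 114023 (2023).

[4] W. de Paula, E. Ydrefors, J. H. Alvarenga Nogueira, T. Frederico and G. Salmè, Phys. Rev. D **103**, 014002 (2021).

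[5] R. D. Amado, Phys. Rev. C **19**, 1473 (1979); J. L. Friar, Phys. Rev. C **20**, 325 (1979); W. N. Polyzou, Phys. Rev. C **82**, 014002 (2010).

[6] J. E. Harriman, Phys. Rev. A **24**, 680 (1981); E. H. Lieb, Int. J. Quantum Chem. **24**, 243 (1983).

[7] D. E. Soper, Phys. Rev. D **15**, 1141 (1977); M. Burkardt, Phys. Rev. D **62**, 071503 (2000); G. A. Miller, Phys. Rev. C **79**, 055204 (2009).

[8] W. Rudin, *Functional Analysis*, 2nd ed. (McGraw-Hill, 1991), Chaps. 2 and 3.

[9] B. D. Keister and W. N. Polyzou, Adv. Nucl. Phys. **20**, 225 (1991).

[10] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces* (Princeton, 1971), Chap. I, Theorem 1.25.

[11] S. R. Amendolia et al., Nucl. Phys. B **277**, 168 (1986).

[12] G. M. Huber et al., Phys. Rev. C **78**, 045203 (2008).

[13] G. A. Miller, M. Strikman and C. Weiss, Phys. Rev. D **83**, 013006 (2011).
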